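\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cs{\mathbin{\#}}
\def\co{\colon\thinspace}
\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Chiral smoothings and the signature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which odd $m>1$ is the torus knot $T(2,m)$ one smoothing away from its mirror image? Livingston used Casson-Gordon theory to show that $m$ must be $5$ or $9$. We give a short proof that needs only the ordinary signatures of two closed four-manifolds and that also eliminates $m=9$. The same argument applies to pairs of torus links, where it rules out three of the four cases left open in Wu and Yang's classification of integral surgeries between lens spaces $L(m,1)$.
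\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When does one smoothing reverse the handedness of a knot? Following~\cite{Liv}, we say that $K$ {\it supports a chiral smoothing} if some diagram of $K$ has a crossing whose smoothing represents the mirror image of $K$. Zekovi\'c~\cite{Zek} showed that $T(2,5)$ has this property. Using Heegaard Floer correction terms, Moore and Vazquez~\cite{MV} excluded every other $T(2,m)$ with $m>1$ odd and square-free. Livingston~\cite{Liv} then proved that among all odd $m>1$, only $m=5$ and $m=9$ are possible.

The exclusion of $m=9$ was announced in a preprint of Yang~\cite{Yang}. Ito~\cite{Ito} proposed a shorter argument for that case, combining the Casson-Walker invariant with~\cite{MV}. Ito's note is now listed as an erratum, however, and the later paper of Wu and Yang~\cite{WY}, which recovers Livingston's theorem from a surgery formula for correction terms, records $m=9$ as unresolved. Our proofs depend on none of these obstructions.

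We prove in Theorem~\ref{thm:main} that $m=5$ is the only possibility. A chiral smoothing of $T(2,m)$ yields a cobordism from $L(m,1)$ to $-L(m,1)$ with a single two-handle. Capping both ends gives a closed four-manifold with second Betti number $\beta_2=3$, containing two disjoint spheres of self-intersection $m$. For any prime $p$ dividing $m$, there is a $p$--fold cover branched over these spheres. Its second Betti number is $p+2$ regardless of $m$, while its signature decreases linearly with $m$. This forces $m<6$.

The idea of obstructing chiral smoothings by signatures of prime order covers comes from~\cite{Liv}. There it is applied to a ribbon M\"obius band bounded by $K\cs K$. That route requires a splitting theorem for linking forms, the Gilmer-Livingston inequality~\cite{GL}, the lattice point formula for the Casson-Gordon invariants of lens spaces~\cite{CG}, and a division into cases according to the position of a metabolizer. By keeping the single handle and using the signature of the whole cover, we avoid all four, and we use no Floer homology. The inputs are the Montesinos trick and Hirzebruch's formula for the signature of a branched cover~\cite{Hir}. For completeness we derive the latter from the signature theorem, so the $G$--signature theorem is not needed either.

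Comparing the signature of a branched cover with its Betti number is the method that Rokhlin~\cite{Rok} and Hsiang-Szczarba~\cite{HS} introduced to bound the genus of an embedded surface. Gilmer~\cite{Gil} extended it to configurations of surfaces. The determinant computation with which we begin is standard; compare~\cite[Section 2]{WY} and~\cite{Ito}.

The last section, which is not needed for Theorem~\ref{thm:main}, treats even $m$ and band moves from $T(2,m)$ to $T(2,-n)$.

\section{Surgery traces and branched covers}\label{sec:covers}

All manifolds are smooth and oriented. Let $D_m$ be the disk bundle over $S^2$ with Euler number $m$. We orient $L(m,1)$ as $\partial D_m$, the result of $m$--surgery on the unknot. For one of the two orientations of $S^3$, which we now fix, the two-fold branched covers of $T(2,m)$ and its mirror image $T(2,-m)$ are $L(m,1)$ and $-L(m,1)$.

The Montesinos trick~\cite{Mon} states that if two links differ by a smoothing, or by a band move, then their two-fold branched covers differ by integral surgery on a knot. Indeed, the move takes place in a ball whose two-fold branched cover is a solid torus both before and after the move, and the meridians of these two solid tori meet once. In particular, a chiral smoothing of $T(2,m)$ gives a surgery as in the following theorem, with $n=m$.

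\begin{theorem}\label{thm:cover}
Let $m$ and $n$ be positive multiples of a prime $p$, and suppose that integral surgery on a knot in $L(m,1)$ yields $-L(n,1)$. Then there is a $p$--fold cyclic branched cover $f\co \wt X\to X$ of closed connected four-manifolds with
$$\beta_2(X)=3 \qquad\text{and}\qquad \beta_2(\wt X)=p+2.$$
The branch set consists of two disjoint spheres of self-intersections $m$ and $n$. Their preimages have self-intersections $m/p$ and $n/p$.
\end{theorem}

\begin{proof}
Draw the knot in the complement of the $m$--framed unknot. This presents $-L(n,1)$ as surgery on a two-component link, with linking matrix $\left(\begin{smallmatrix} m&a\\ a&k\end{smallmatrix}\right)$ for some integers $a$ and $k$. Computing the order of the first homology gives
\begin{equation}\label{eq:det}
mk-a^2=\pm n,
\end{equation}
so $p$ divides $a$. Let $W$ be the trace of the surgery, so that $\partial W=-L(m,1)\sqcup -L(n,1)$. The group $H_1(W)\cong \Z/(m,a)$ maps onto $\Z_p$, and this defines a $p$--fold cyclic cover $\wt W\to W$.

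Viewed from either end, $W$ is a collar with one two-handle attached. Hence the first homology of each end maps onto $H_1(W)$, and the cover is connected over each end. Since $\pi_1(L(m,1))$ is cyclic, $L(m,1)$ has only one connected $p$--fold cover. It is the boundary of the map $D_{m/p}\to D_m$ given on fibers by $z\mapsto z^p$. The same holds with $n$ in place of $m$, so the three maps glue to give
$$f\co\ \wt X=D_{m/p}\cup \wt W\cup D_{n/p}\ \longrightarrow\ X=D_m\cup W\cup D_n,$$
branched over the two zero sections.

In each union, the first disk bundle contributes a zero-handle and a two-handle, and the last, turned upside down, contributes a two-handle and a four-handle. The two-handle of $W$ lifts to $p$ two-handles of $\wt W$. There are no handles of odd index, so $\beta_2(X)=3$ and $\beta_2(\wt X)=p+2$.
\end{proof}

\section{Signatures of branched covers}\label{sec:sig}

We write $\sigma$ for the signature of a four-manifold. The next formula is classical~\cite{Hir}, and a reader who knows it can go directly to Section~\ref{sec:torus}.

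\begin{theorem}[Hirzebruch]\label{thm:hirz}
Let $f\co\wt X\to X$ be a $p$--fold cyclic cover of closed four-manifolds, branched over a closed oriented surface $F\subset X$, possibly disconnected, and given on normal disks by $z\mapsto z^p$. Then
$$p\,\sigma(X)-\sigma(\wt X)=\frac{p^2-1}{3p}\,F\cdot F.$$
\end{theorem}

The proof below uses the signature theorem, $p_1(TX)[X]=3\sigma(X)$; see~\cite{MS}. The bundle $E$ that appears in it is the smooth version of the logarithmic tangent bundle of algebraic geometry.

\begin{proof}
Write $X=N\cup W$, where $\pi\co N\to F$ is the unit disk bundle of the normal complex line bundle $\nu$, and $W$ is the closure of the complement. A unitary connection on $\nu$ splits $TN$ as $H\oplus V$, with $H=\pi^*TF$ and $V=\pi^*\nu$. Along $\partial N$, the tautological section identifies $V$ with the trivial bundle $\C$. Use this identification to glue together two bundles over $X$:
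$$E=(H\oplus\C)|_N\cup TW,\qquad\qquad \Lambda=V|_N\cup \C|_W.$$
The tautological section, extended by $1$ over $W$, shows that $c_1(\Lambda)$ is dual to $F$. Thus $p_1(\Lambda)[X]=F\cdot F$.

The bundles $TX\oplus\C$ and $E\oplus\Lambda$ are equal over $W$. Over $N$ they are $H\oplus V\oplus\C$ and $H\oplus\C\oplus V$, and are identified by exchanging two summands. Along $\partial N$ the exchange is a constant element of the connected group $U(2)$, so $TX\oplus\C\cong E\oplus\Lambda$. It follows that
$$p_1(E)[X]=3\sigma(X)-F\cdot F.$$

Construct $\wt E$ in the same way from $\wt F=f^{-1}(F)$. The normal bundle of $\wt F$ satisfies $\wt\nu^{\otimes p}\cong\nu$, so $\wt F\cdot\wt F=F\cdot F/p$. We take the connection on $\nu$ to be induced from the one on $\wt\nu$. Over $\wt W$, the differential of $f$ is an isomorphism $\wt E\to f^*E$. Along $\partial\wt N$ it is the identity on $H$ and multiplication by $p$ on $\C$, because $d(z^p)/z^p=p\,dz/z$. The same formula extends it over $\wt N$. Hence $\wt E\cong f^*E$, and since $f$ has degree $p$,
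$$3\sigma(\wt X)-\tfrac1p\,F\cdot F=p\,\big(3\sigma(X)-F\cdot F\big).$$
This rearranges to the stated formula.
\end{proof}

\section{Torus knots $T(2,m)$}\label{sec:torus}

\begin{theorem}\label{thm:main}
Let $m>1$ be odd. If $T(2,m)$ supports a chiral smoothing, then $m=5$.
\end{theorem}

\begin{proof}
Let $p\ge3$ be a prime factor of $m$. Theorems~\ref{thm:cover} and~\ref{thm:hirz}, with $n=m$, give
\begin{equation}\label{eq:main}
\frac{2m}{3}\Big(p-\frac1p\Big)=p\,\sigma(X)-\sigma(\wt X).
\end{equation}
Since $\beta_2(X)=3$, we have $\sigma(X)\le3$. Since $\beta_2(\wt X)=p+2$ and $\wt X$ contains two disjoint spheres of positive self-intersection, we have $\sigma(\wt X)\ge2-p$. The right side of~\eqref{eq:main} is therefore an integer no greater than $4p-2$.

If $m\ge6$, the left side is at least $4p-4/p$, which exceeds $4p-2$. If $m=3$, the left side is $16/3$, which is not an integer. Thus $m=5$.
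\end{proof}

Together with Zekovi\'c's example, this determines exactly which knots $T(2,m)$ support chiral smoothings. For $T(2,9)$ the prime is $p=3$; the left side of~\eqref{eq:main} is $16$, while the right side is at most $10$.

\section{Further constraints: pairs of torus links}\label{sec:links}

A slightly sharper estimate of $\sigma(\wt X)$ handles every pair to which Theorem~\ref{thm:cover} applies.

\begin{theorem}\label{thm:pairs}
Suppose that $m\ge n>0$, that $\gcd(m,n)>1$, and that integral surgery on a knot in $L(m,1)$ yields $-L(n,1)$. Then $(m,n)$ is one of $(2,2)$, $(6,2)$, $(6,3)$ and $(5,5)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cover} to a common prime factor $p$. The map $f^*$ multiplies the intersection form by $p$, so it embeds $H^2(X;\Q)$ in $H^2(\wt X;\Q)$ as a nondegenerate subspace of signature $\sigma(X)$. The orthogonal complement has dimension $p-1$, and so $\sigma(\wt X)\ge\sigma(X)-(p-1)$. By Theorem~\ref{thm:hirz},
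$$\frac{p^2-1}{3p}(m+n)\le(p-1)\big(\sigma(X)+1\big)\le4(p-1),$$
that is,
\begin{equation}\label{eq:bound}
m+n\le\frac{12p}{p+1}.
\end{equation}
As $m+n\ge2p$, the prime $p$ is $2$, $3$ or $5$, and $m+n$ is at most $8$, $9$ or $10$, respectively. Besides the pairs in the statement, this leaves $(3,3)$, $(4,2)$ and $(4,4)$. The first contradicts~\eqref{eq:main}, as before. The second contradicts~\eqref{eq:det} modulo $4$.

For $(4,4)$, equation~\eqref{eq:det} gives $a=2b$ and $k=b^2\pm1$. The linking matrix presents a cyclic group, so its entries are not all even. Hence $k$ is odd, $b$ is even, and $4$ divides $a$. The matrix is then congruent over $\Z$ to $(4)\oplus(\pm1)$, so $L(4,1)$ and $-L(4,1)$ have isomorphic linking forms. This is false: both generators have self-linking $1/4\in\Q/\Z$ in one of these forms, and $-1/4$ in the other.
\end{proof}

\begin{example}
All four pairs arise from band moves taking the unoriented link $T(2,m)$ to $T(2,-n)$; see~\cite[Remark 1.2 and Figure 1]{WY}. The Hopf link is its own mirror image, so $(2,2)$ comes from a trivial band and $(6,2)$ from the band move that takes $T(2,m)$ to $T(2,m-4)$. The pair $(6,3)$ appears in~\cite{LMV}, and $(5,5)$ is Zekovi\'c's example. These last three give equality in~\eqref{eq:bound} for $p=2$, $3$ and $5$.
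\end{example}

Taking $n=m$, and recalling that the unknot is also its own mirror image, we obtain the following.

\begin{corollary}
For $m\ge1$, a single band move converts the unoriented link $T(2,m)$ into its mirror image if and only if $m=1$, $2$ or $5$.
\end{corollary}

The classification in~\cite[Theorem 1.1]{WY} leaves four surgeries undecided. In our notation they are $(m,n)=(9,9)$, $(10,10)$, $(14,10)$ and $(9,5)$. Theorem~\ref{thm:pairs} shows that the first three do not exist. In the fourth case the trace would be simply connected, so there is no cover to take, and the present method gives no information.

\end{document}
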